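\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\CFL}{\mathrm{CFL}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\begin{document}

\title[Immunity in the intersection hierarchy]{Immunity in the
  intersection hierarchy of context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that, for every positive integer $k$, there is an infinite
  language over two letters which is the intersection of $k+1$
  deterministic one-counter languages but has no infinite subset that
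  is the intersection of $k$ context-free languages. This answers a
  question of Yamakami and strengthens the hierarchy theorem of Liu
  and Weiner. The proof rests on a way of pumping a word in $k$
  grammars at once, which applies whenever the lengths of its runs
  satisfy few linear relations with small coefficients. The same
  method yields a one-counter language whose complement is infinite
  but has no infinite subset that is a finite intersection of
  context-free languages. We also extend to all levels of the
  hierarchy a theorem of Suzuki on immunity and advice.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

It is a basic fact of formal language theory that the intersection of
two context-free languages need not be context-free. One is thus led
to the classes $\CFL(k)$ of all intersections of $k$ context-free
languages. Membership in such a language is no harder to test than
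membership in a context-free language. Their structure is much less
transparent, since already $\CFL(2)$ contains suitable encodings of
the computations of every Turing machine \cite{Hartmanis}. Liu and
Weiner \cite{LiuWeiner} showed that the classes $\CFL(k)$ form a
strictly increasing chain (see also \cite{Brough}), and Wotschke
\cite{Wotschke} showed that their union is not closed under
complementation.

Once two classes of languages have been separated, one may ask whether
some member of the larger class is difficult on all but finitely many
of its words. Given a class $\mathcal C$, a language is said to be
\emph{$\mathcal C$-immune} if it is infinite and none of its infinite
subsets belongs to~$\mathcal C$. This notion comes from recursion
theory and was studied for formal languages by Flajolet and Steyaert
\cite{FlajoletSteyaert}. They observed that $\{a^nb^nc^n:n\ge0\}$,
which belongs to $\CFL(2)$, is $\CFL(1)$-immune. In 2011, Yamakami
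\cite[Section~7]{Yamakami:immunity} asked whether $\CFL(k+1)$ contains
a $\CFL(k)$-immune language for each $k\ge2$. Suzuki \cite{Suzuki}
settled another problem from the same list, by finding a
$\CFL(1)$-immune language in $\CFL(2)$ which no pushdown automaton
accepts even with advice. To our knowledge, the question for $k\ge2$
has remained open. The main purpose of this paper is to answer it
affirmatively for every~$k$.

Two difficulties appear as soon as $k\ge2$. First, the examples of Liu
and Weiner are bounded languages, for which Parikh's theorem
\cite{Parikh} reduces the problem to linear algebra in a fixed
dimension. Examples of this kind always have infinite subsets in
$\CFL(2)$ (see Remark~\ref{r:bounded}). Second, an infinite subset may
be extremely sparse, so that counting arguments such as the
interchange lemma \cite{Interchange} do not apply. Starting from a
single word, one has to produce a second word which is generated by
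$k$ unrelated grammars, although each of them may allow pumping at
different places. Pumping lemmas are known for the deterministic
version of the hierarchy \cite{Yamakami:pumping}, but they do not
apply to arbitrary grammars.

Our approach is to consider words with a large number $r$ of long runs
of one letter and to count degrees of freedom. In
Section~\ref{sec:runs}, we obtain a version of Parikh's theorem for
the lengths of the runs in which the bounds are linear in~$r$. In
Section~\ref{sec:pumping}, we deduce that a grammar leaves these
lengths free to vary, except that it may enforce some linear relations
on pairwise disjoint sets of runs. If the $k$ grammars together
enforce substantially fewer than $r$ relations, then the pigeonhole
argument behind Siegel's lemma \cite{Siegel} provides a change of the
lengths that is allowed by all of them (Theorem~\ref{t:pumping}).

In Section~\ref{sec:recurrences}, we take as lengths of runs the terms
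of a linear recurrence sequence for which all but finitely many small
relations involve at least $k+1$ terms. Then $k+1$ automata can share
the verification of the recurrence, whereas $k$ grammars can only
enforce about $kr/(k+1)$ relations. This answers Yamakami's question
(Theorem~\ref{t:main}). In Section~\ref{sec:simple}, another choice of
lengths gives a language which is $\CFL(k)$-immune for all $k$
simultaneously and whose complement is a one-counter language
(Theorem~\ref{t:simple}).

Finally, Section~\ref{sec:advice} deals with advice. We show that the
hierarchy remains strict in its presence, and we combine this with the
construction of Section~\ref{sec:recurrences} to extend Suzuki's
theorem to every level (Theorem~\ref{t:advice}).

\section{Runs in derivation trees}
\label{sec:runs}

This section fixes the notation and describes how the runs of a word
may be pumped in a single grammar.

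We denote by $\NN$ the set of non-negative integers. For $x\in\ZZ^r$,
we let $\|x\|=|x_1|+\cdots+|x_r|$, and we call $\{i:x_i\ne0\}$ the
\emph{support} of~$x$. Let $A$ be a finite alphabet with a
distinguished letter~$a$. The other letters are called
\emph{separators}. Every word over $A$ has a unique expression
\begin{displaymath}
  s[x]=a^{x_1}s_1a^{x_2}s_2\cdots s_{r-1}a^{x_r},
\end{displaymath}
where $r\ge1$, $s=s_1\cdots s_{r-1}$ is a word of separators, and
$x\in\NN^r$. The factors $a^{x_i}$, which may be empty, are the
\emph{runs} of the word, and $x$ is its \emph{run vector}. When we
write $s[x]\in L$, it is understood that $x$ has non-negative
coordinates.

A family of sets of integers is \emph{noncrossing} if it does not have
distinct members $K$ and $K'$ with elements $i,j\in K$ and
$i',j'\in K'$ such that $i<i'<j<j'$. A noncrossing family of
two-element subsets of $\{1,\ldots,r\}$ is the set of edges of an
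outerplanar graph, and so it has fewer than $2r$ members.

Unless otherwise stated, grammars are in Chomsky normal form. A
derivation tree is then a binary tree whose nodes are labeled by
variables and whose leaves also carry letters. Every node counts as
one of its own descendants. The \emph{span} of a node is the interval
formed by the positions of the leaves below it. Two spans are either
nested or disjoint. Suppose that $\nu'$ is a proper descendant of
$\nu$ with the same label. The set of descendants of $\nu$ that are
not descendants of $\nu'$ is called a \emph{loop}. It contains at
least one leaf, and it may be \emph{deleted} by replacing the subtree
at $\nu$ by the subtree at~$\nu'$.

\begin{Lemma}
  \label{l:loop}
  Consider a grammar with $N$ variables and let
  $\kappa=(N+1)2^{N+1}$. Suppose that $m\ge1$ nodes are marked in a
  derivation tree with more than $\kappa m$ leaves. Then there is a
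  loop which has at most $\kappa$ leaves and no marked node.
\end{Lemma}

\begin{proof}
  Say that a node is \emph{active} if it has a marked descendant. If
  some inactive node has height at least $N$, then there is an
  inactive node of height exactly~$N$. Its subtree has at most $2^N$
  leaves and contains a branch with $N+1$ nodes, two of which have the
  same label. This gives the required loop. We may therefore assume
  that there are at most $2^{N-1}$ leaves below each inactive node.

  Say that an active node is \emph{special} if it is marked or has two
  active children. The active nodes form a tree, containing the root,
  all of whose leaves are marked. Hence there are fewer than $2m$
  special nodes. Every other active node has exactly one active child
  and, by following active children, leads to a first special node.
  The non-special nodes that lead to a given special node form a path.

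  If each of these paths had at most $N$ nodes, then there would be at
  most $2m(N+1)$ active nodes. Every leaf is active or lies below an
  inactive child of an active node, so there would be at most
  $2m(N+1)2^N=\kappa m$ leaves. Thus, one of the paths contains $N+1$
  consecutive nodes, two of which have the same label. The
  corresponding loop consists of at most $N$ unmarked nodes of the
  path together with the subtrees at their inactive children. It has
  at most $N2^{N-1}$ leaves and no marked node.
\end{proof}

The proof of the next result follows the classical proof of Parikh's
theorem \cite{Parikh}, in which loops are deleted while places are
kept where they may be inserted again. What matters for us is the
dependence of the bounds on the number of runs.

\begin{Prop}
  \label{p:Parikh}
  For every context-free language $L\subseteq A^*$, there is an
  integer $C\ge1$ with the following property. If $s[x]\in L$, with
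  $x\in\NN^r$, then there are $c\in\NN^r$, a finite set
  $P\subseteq\NN^r$, and numbers $m_p\in\NN$ $(p\in P)$ such that:
  \begin{enumerate}
  \item\label{item:Parikh-1} $x=c+\sum_{p\in P}m_pp$, and
    $s\bigl[c+\sum_{p\in P}n_pp\bigr]\in L$ for all choices of
    $n_p\in\NN$;
  \item\label{item:Parikh-2} $\|c\|\le Cr$, $|P|\le Cr$, and
    $\|p\|\le C$ for every $p\in P$;
  \item\label{item:Parikh-3} the supports of the members of $P$ have
    one or two elements and form a noncrossing family.
  \end{enumerate}
\end{Prop}

\begin{proof}
  For the empty word, take $c=x$ and $P=\emptyset$. Fix a grammar with
  $N$ variables for the nonempty words of~$L$, let $\kappa$ be as in
  Lemma~\ref{l:loop}, and consider a derivation tree of~$s[x]$. Define
  the \emph{type} of a node to be the triple $(X,i,j)$, where $X$ is
  its label, $i-1$ is the number of separators to the left of its
  span, and $j-i$ is the number of separators in its span. Thus,
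  $1\le i\le j\le r$. Letters $a$ inserted immediately to the left of
  the span join the $i$th run, while those inserted immediately to its
  right join the $j$th run.

  Consider two nodes of types $(X,i,j)$ and $(X',i',j')$. If the
  second is a descendant of the first, then $i\le i'\le j'\le j$. If
  the first lies to the left of the second, then $j\le i'$. Hence the
  sets $\{i,j\}$ that arise from the tree form a noncrossing family.
  In particular, there are at most $3r$ of them, and at most $3Nr$
  types occur.

  Mark one node of each type that occurs, as well as every leaf that
  carries a separator. At most $(3N+1)r$ nodes are marked. As long as
  the tree has more than $\kappa(3N+1)r$ leaves, delete a loop given
  by Lemma~\ref{l:loop}. The loop contains no separator, so the two
  nodes that define it have the same type $(X,i,j)$, and its deletion
  does not affect the types of the remaining nodes. The loop gives a
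  derivation
  \begin{equation}
    \label{eq:loop}
    X\Rightarrow^* a^\alpha Xa^\beta
    \qquad(1\le\alpha+\beta\le\kappa),
  \end{equation}
  and its deletion subtracts $p=\alpha e_i+\beta e_j$ from the run
  vector, where $e_1,\ldots,e_r$ is the standard basis of~$\ZZ^r$. Let
  $P$ be the set of the vectors obtained in this way, let $m_p$ be the
  number of times that $p$ is subtracted, and let $c$ be the final run
  vector.

  All marked nodes are present in the final tree. Inserting the
  derivation~\eqref{eq:loop} at the marked node of type $(X,i,j)$ adds
  $p$ to the run vector and preserves the types of the existing nodes.
  Such insertions may be repeated at will, which
  proves~(\ref{item:Parikh-1}). We have already
  established~(\ref{item:Parikh-3}). Since $\|c\|\le\kappa(3N+1)r$ and
  $|P|\le3r(\kappa+1)^2$, property~(\ref{item:Parikh-2}) holds for
  $C=(3N+1)(\kappa+1)^2$.
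\end{proof}

\section{Simultaneous pumping}
\label{sec:pumping}

We now look for changes of the run vector that are allowed by several
grammars. The obstruction turns out to be measured by the following
quantity, whose definition does not involve any grammar.

Let $x\in\NN^r$ and let $H$ be a positive integer. We say that a
nonempty set $K\subseteq\{1,\ldots,r\}$ is \emph{$H$-dependent
  (for~$x$)} if $|K|\le H$ and there are integers $\lambda_i$
$(i\in K)$ such that
\begin{equation}
  \label{eq:dependent}
  0<|\lambda_i|\le H\quad(i\in K)
  \qquad\text{and}\qquad
  \Bigl|\sum_{i\in K}\lambda_ix_i\Bigr|\le H.
\end{equation}
We denote by $\delta_H(x)$ the largest size of a noncrossing family of
pairwise disjoint $H$-dependent sets. Note that $\delta_H(x)$ does not
decrease when $H$ increases.

\begin{Lemma}
  \label{l:rank}
  Let $L$ and $C$ be as in Proposition~\ref{p:Parikh}. For every
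  integer $B\ge1$ and every $\varepsilon>0$, there is $H$ with the
  following property. If $s[x]\in L$, with $x\in\NN^r$, then there are
  linearly independent vectors $p_1,\ldots,p_m\in\NN^r$, of norm at
  most~$C$, such that
  \begin{displaymath}
    m\ge(1-\varepsilon)r-\delta_H(x)
  \end{displaymath}
  and $s[x+t_1p_1+\cdots+t_mp_m]\in L$ for all integers
  $t_1,\ldots,t_m\in[-B,B]$.
\end{Lemma}

\begin{proof}
  Choose an integer $D\ge(1+2BC^2)/\varepsilon$ and let $H=DC^D$. Take
  $c$, $P$, and the $m_p$ from Proposition~\ref{p:Parikh}, and put
  \begin{displaymath}
    P'=\{p\in P:m_p\ge B\},
    \qquad
    c'=x-\sum_{p\in P'}m_pp.
  \end{displaymath}
  Then $c'\in\NN^r$ and $\|c'\|\le Cr+BC^2r\le2BC^2r$. Let
  $p_1,\ldots,p_m$ be a maximal linearly independent subset of~$P'$.
  By Proposition~\ref{p:Parikh}(\ref{item:Parikh-1}), these vectors
  may be added to or subtracted from $x$ up to $B$ times each. It
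  remains to estimate the rank $m$ of~$P'$.

  Consider the graph on $\{1,\ldots,r\}$ whose edges are the
  two-element supports of members of~$P'$. We claim that its connected
  components form a noncrossing family. Suppose that $i<i'<j<j'$,
  where $i,j$ lie in one component and $i',j'$ in another. A path from
  $i'$ to $j'$ has an edge $\{u,v\}$ with exactly one end between $i$
  and~$j$. Then exactly one of $i$ and $j$ lies between $u$ and~$v$,
  so a path from $i$ to $j$ has an edge with exactly one end between
  $u$ and~$v$. These two edges cross, which contradicts
  Proposition~\ref{p:Parikh}(\ref{item:Parikh-3}) and proves the
  claim.

  The support of each member of $P'$ is contained in a component.
  Given a component $K$, choose a spanning tree of $K$ and, for each
  of its edges, a member of $P'$ with that support. These $|K|-1$
  vectors are linearly independent, as is seen by removing the leaves
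  of the spanning tree one at a time. Thus, the members of $P'$
  supported in $K$ have rank $|K|$ or $|K|-1$. In the second case, we
  say that $K$ is \emph{tight}. The number of tight components is
  $r-m$.

  Let $K$ be tight and consider the $(|K|-1)\times|K|$ matrix whose
  rows are the chosen vectors, restricted to~$K$. Its maximal minors,
  taken with alternating signs, form a nonzero integer vector
  $(\lambda_i)_{i\in K}$ orthogonal to the rows; if $|K|=1$, we take
  the vector~$(1)$. As the rows have norm at most $C$, we have
  $|\lambda_i|\le C^{|K|-1}$. Each edge $\{i,j\}$ of the spanning tree
  gives an equation $\alpha\lambda_i+\beta\lambda_j=0$ with
  $\alpha,\beta>0$, and so no $\lambda_i$ is zero. Since $K$ is tight,
  $\sum_{i\in K}\lambda_ip_i$ vanishes for every vector
  $(p_1,\ldots,p_r)$ in~$P'$. Hence
  \begin{displaymath}
    \sum_{i\in K}\lambda_ix_i=\sum_{i\in K}\lambda_ic'_i.
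  \end{displaymath}
  Call $|K|+\sum_{i\in K}c'_i$ the \emph{weight} of~$K$. We have shown
  that every tight component of weight at most $D$ is $H$-dependent,
  so that there are at most $\delta_H(x)$ such components. The sum of
  the weights of all components is at most $(1+2BC^2)r$. Therefore, at
  most $\varepsilon r$ components have weight greater than~$D$, and
  $r-m\le\delta_H(x)+\varepsilon r$.
\end{proof}

If $k$ subspaces of $\mathbb{Q}^r$ have dimensions whose sum exceeds
$(k-1)r$, then they have a nonzero vector in common. This is not
enough for our purposes, as we need the coefficients that express such
a vector to be bounded independently of~$r$. The following variant of
Siegel's lemma \cite{Siegel} provides such a bound when the excess is
proportional to~$r$.

\begin{Lemma}
  \label{l:Siegel}
  For all integers $k,C\ge1$ and every $\varepsilon>0$, there is an
  integer $B\ge1$ with the following property. Let $M_1,\ldots,M_k$ be
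  integer matrices with $r\ge1$ rows, each with linearly independent
  columns of norm at most~$C$. Suppose that the total number of
  columns is at least $(k-1+\varepsilon)r$. Then there are integer
  vectors $t^{(1)},\ldots,t^{(k)}$, with coordinates in $[-B,B]$, such
  that
  \begin{displaymath}
    M_1t^{(1)}=\cdots=M_kt^{(k)}\ne0.
  \end{displaymath}
\end{Lemma}

\begin{proof}
  Choose $B\ge1$ such that $(B+1)^\varepsilon>(12C)^{k-1}$. There are
  at least $(B+1)^{(k-1+\varepsilon)r}$ tuples
  $(u^{(1)},\ldots,u^{(k)})$ of vectors of the appropriate sizes with
  coordinates in $\{0,\ldots,B\}$. To each of them we associate the
  list of the $k-1$ vectors
  \begin{displaymath}
    M_1u^{(1)}-M_hu^{(h)}\qquad(h=2,\ldots,k).
  \end{displaymath}
  Each matrix has at most $r$ columns, so these vectors have norm at
  most $2BCr$. The number of vectors of $\ZZ^r$ within that bound is
  at most
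  \begin{displaymath}
    2^r\binom{(2BC+1)r}{r}
    \le\bigl(6(2BC+1)\bigr)^r
    \le\bigl(12C(B+1)\bigr)^r.
  \end{displaymath}
  By the choice of $B$, there are fewer lists than tuples. Let
  $(t^{(1)},\ldots,t^{(k)})$ be the difference of two distinct tuples
  with the same list. Then the vectors $M_ht^{(h)}$ are all equal.
  They are nonzero because some $t^{(h)}$ is nonzero and the columns
  of $M_h$ are linearly independent.
\end{proof}

The two lemmas combine to give a pumping property for $\CFL(k)$.

\begin{Thm}
  \label{t:pumping}
  Let $L\subseteq A^*$ be a language in $\CFL(k)$ and let
  $\varepsilon>0$. Then there is $H$ such that, whenever $s[x]\in L$,
  $x\in\NN^r$, and
  \begin{displaymath}
    \delta_H(x)\le\Bigl(\frac1k-\varepsilon\Bigr)r,
  \end{displaymath}
  there is a nonzero vector $v\in\ZZ^r$ for which both $s[x+v]$ and
  $s[x-v]$ belong to~$L$.
\end{Thm}

\begin{proof}
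  Write $L=L_1\cap\cdots\cap L_k$, where the $L_h$ are context-free,
  and choose $C$ satisfying Proposition~\ref{p:Parikh} for all of
  them. Let $B$ be given by Lemma~\ref{l:Siegel} for $k$, $C$,
  and~$\varepsilon/2$. Let $H$ be large enough to satisfy
  Lemma~\ref{l:rank} for $B$, $\varepsilon/2$, and each~$L_h$.

  Given a word $s[x]$ as in the statement, let $M_h$ be the matrix
  whose columns are the vectors provided by Lemma~\ref{l:rank}
  for~$L_h$. It has at least $(1-1/k+\varepsilon/2)r$ columns, so that
  the total number of columns is at least $(k-1+\varepsilon/2)r$. By
  Lemma~\ref{l:Siegel}, there is a nonzero vector $v$ which, for every
  $h$, is a combination of the columns of $M_h$ with integer
  coefficients in $[-B,B]$. Hence $s[x+v]$ and $s[x-v]$ belong to
  every~$L_h$.
\end{proof}

We apply the theorem through the following criterion for immunity.

\begin{Cor}
  \label{c:criterion}
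  Let $x^{(n)}\in\NN^{r_n}$ $(n\ge1)$, where $r_1<r_2<\cdots$. Suppose
  that there is $\gamma<1/k$ such that
  \begin{displaymath}
    \limsup_{n\to\infty}\frac{\delta_H(x^{(n)})}{r_n}\le\gamma
    \qquad\text{for every }H.
  \end{displaymath}
  Then every infinite language over $A$ all of whose run vectors are
  among the $x^{(n)}$ is $\CFL(k)$-immune.
\end{Cor}

\begin{proof}
  Suppose that $L\in\CFL(k)$ is an infinite subset of such a language.
  Choose $\varepsilon>0$ with $\gamma<1/k-\varepsilon$ and let $H$ be
  given by Theorem~\ref{t:pumping}. Only finitely many words have a
  given run vector, so $L$ contains words $s[x^{(n)}]$ with $n$
  arbitrarily large. For large $n$, the theorem yields a word
  $s[x^{(n)}+v]\in L$ with $v\ne0$. This is impossible, since
  $x^{(n)}$ is the only vector in the sequence with $r_n$ coordinates.
\end{proof}

\section{Linear recurrences}
\label{sec:recurrences}

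Throughout this section, $k$ is a fixed positive integer. We construct
a sequence in which every $k+1$ consecutive terms satisfy the same
linear relation, while small relations among at most $k$ terms are
exceptional. Consider the monic integer polynomial
\begin{displaymath}
  f(z)=(z-8)(z-16)\cdots(z-8k)+2=\sum_{j=0}^kf_jz^j.
\end{displaymath}

\begin{Lemma}
  \label{l:polynomial}
  The polynomial $f$ has $k$ distinct roots in the interval
  $(4,8k+4)$. None of them is a root of a nonzero integer polynomial
  with at most $k$ nonzero coefficients.
\end{Lemma}

\begin{proof}
  At the point $8j+4$, where $0\le j\le k$, the product
  $(z-8)\cdots(z-8k)$ has sign $(-1)^{k-j}$ and absolute value at
  least~$4$. Hence the signs of $f$ at these points alternate, which
  gives the first assertion. By Eisenstein's criterion for the prime
  $2$, the polynomial $f$ is irreducible over~$\mathbb{Q}$. An integer
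  polynomial that vanishes at one root of $f$ therefore has at least
  $k$ positive roots. If it is nonzero, then it has at least $k+1$
  nonzero coefficients by Descartes' rule of signs.
\end{proof}

Let $\theta_1<\cdots<\theta_k=\theta$ be the roots of $f$ and put
\begin{equation}
  \label{eq:sequence}
  x_n=\theta_1^n+\cdots+\theta_k^n\qquad(n\ge1).
\end{equation}
By Newton's identities, the $x_n$ are integers. They satisfy
$0<x_n\le k\theta^n$ and $\lim x_n/\theta^n=1$, as well as the
recurrence $\sum_{j=0}^kf_jx_{n+j}=0$.

\begin{Lemma}
  \label{l:few-relations}
  For every $H$, there is a constant $E$ such that, for all $n\ge1$,
  \begin{displaymath}
    \delta_H(x_1,\ldots,x_n)\le\frac{n}{k+1}+E.
  \end{displaymath}
\end{Lemma}

\begin{proof}
  A family of pairwise disjoint subsets of $\{1,\ldots,n\}$ has at
  most $n/(k+1)$ members with more than $k$ elements. It suffices to
  show that only finitely many nonempty sets $K$ of at most $k$
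  positive integers admit coefficients
  satisfying~\eqref{eq:dependent}.

  Suppose that there is an infinite sequence of distinct sets
  $K=\{n_1>\cdots>n_\ell\}$ with this property. Then $n_1$ tends to
  infinity. Passing to a subsequence, we may assume that $\ell$ is
  constant, that the coefficient $\mu_j$ of $x_{n_j}$ is constant for
  each~$j$, and that each difference $n_1-n_j$ either has a constant
  value $d_j$ or tends to infinity. Let $J$ be the set of indices $j$
  of the first kind, which contains~$1$. Dividing the inequality
  $|\sum_j\mu_jx_{n_j}|\le H$ by $\theta^{n_1}$ and passing to the
  limit, we get
  \begin{displaymath}
    \sum_{j\in J}\mu_j\theta^{-d_j}=0.
  \end{displaymath}
  The $d_j$ are distinct, the $\mu_j$ are nonzero, and $|J|\le k$.
  After multiplication by a power of $\theta$, this contradicts
  Lemma~\ref{l:polynomial}.
\end{proof}

We can now answer Yamakami's question.

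\begin{Thm}
  \label{t:main}
  For every $k\ge1$, the language
  \begin{displaymath}
    R_k=\{a^{x_1}ba^{x_2}b\cdots ba^{x_n}:n\ge1\}\subseteq\{a,b\}^*,
  \end{displaymath}
  where the $x_n$ are given by~\eqref{eq:sequence}, is the
  intersection of $k+1$ deterministic one-counter languages and is
  $\CFL(k)$-immune.
\end{Thm}

\begin{proof}
  Immunity follows from Lemma~\ref{l:few-relations} and
  Corollary~\ref{c:criterion}, with $\gamma=1/(k+1)$.

  For $h=1,\ldots,k+1$, let $L_h$ be the set of words over $\{a,b\}$
  whose run vector $(y_1,\ldots,y_n)$ satisfies the conditions
  \begin{equation}
    \label{eq:windows}
    \begin{aligned}
      y_i&=x_i
      &&\text{for }1\le i\le\min\{k,n\},\\
      \sum_{j=0}^kf_jy_{i+j}&=0
      &&\text{for }1\le i\le n-k\text{ with }i\equiv h\pmod{k+1}.
    \end{aligned}
  \end{equation}
  Since $f$ is monic, we have $R_k=L_1\cap\cdots\cap L_{k+1}$. For a
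  fixed $h$, the \emph{windows} $\{i,\ldots,i+k\}$ with
  $i\equiv h\pmod{k+1}$ are pairwise disjoint. A deterministic
  automaton for $L_h$ checks the first condition in its finite
  control, where it also counts the runs modulo $k+1$. Within the
  window starting at $i$, it maintains a sum, initially zero, to which
  it adds $f_j$ for each letter of the run $i+j$. The absolute value
  of the sum is kept in the counter and its sign, possibly zero, in
  the finite control. The automaton rejects if the first condition
  fails or if the sum is nonzero at the end of the last run of a
  window, and it accepts otherwise.
\end{proof}

For $k=2$, one may use instead the Fibonacci numbers. Indeed, no
positive power of the golden ratio is rational, and this is all that
the proof of Lemma~\ref{l:few-relations} requires of the dominant
root. Thus, the words
\begin{displaymath}
  a,\quad aba,\quad ababa^2,\quad ababa^2ba^3,\quad
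  ababa^2ba^3ba^5,\quad\ldots
\end{displaymath}
form a $\CFL(2)$-immune language in $\CFL(3)$. Note also that, for
$k\ge2$, the language $R_{k-1}$ shows that the constant $1/k$ in
Theorem~\ref{t:pumping} cannot be replaced by a larger one.

\begin{Remark}
  \label{r:bounded}
  For $k\ge2$, no language $L\subseteq a_1^*\cdots a_m^*$, where the
  $a_i$ are distinct letters, can take the place of~$R_k$. If such a
  language is a finite intersection of context-free languages, then
  its set of exponent vectors is a finite intersection of semilinear
  sets, whence semilinear. If it is infinite, then this set contains a
  subset $\{c+np:n\in\NN\}$ with $p\ne0$. The corresponding subset of
  $L$ belongs to $\CFL(2)$. Indeed, among the blocks $a_i^*$ with
  $p_i\ne0$, one automaton can compare the first with the second, the
  third with the fourth, and so on, while another compares the second
  with the third, the fourth with the fifth, and so on.
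\end{Remark}

\section{Immunity against all finite intersections}
\label{sec:simple}

An infinite member of a class $\mathcal C$ is called
\emph{$\mathcal C$-simple} if its complement is $\mathcal C$-immune.
Yamakami \cite{Yamakami:immunity} showed that there are
$\CFL(1)$-simple languages. In this section, we exhibit a single
context-free language which is $\CFL(k)$-simple for every~$k$. This
time, we make use of the noncrossing condition in the definition
of~$\delta_H$.

For a positive integer $t=2^m+\sum_{j<m}d_j2^j$, where the $d_j$ are
binary digits, consider the word
\begin{displaymath}
  u_t=a^{2^{e(t,0)}}d_0\,a^{2^{e(t,1)}}d_1\cdots
  d_{m-1}\,a^{2^{e(t,m)}},
  \qquad\text{where }e(t,j)=t-2^j.
\end{displaymath}
For instance, $u_1=a$, $u_2=a^20a$, $u_3=a^41a^2$, and
$u_4=a^80a^40a$. Over the alphabet $\{a,0,1,\#\}$, let
\begin{displaymath}
  w_n=u_1\#u_2\#\cdots\#u_n
  \qquad\text{and}\qquad
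  W=\{w_n:n\ge1\}.
\end{displaymath}

The next lemma uses the familiar device of guessing an error in an
iteration, as in \cite{Berstel,AutebertGabarro}. It was also used
recently by Maslic and Shallit \cite{MaslicShallit}, who obtained an
infinite language with context-free complement that no regular
language splits into two infinite parts.

\begin{Lemma}
  \label{l:complement}
  The complement of\/ $W$ is accepted by a nondeterministic
  one-counter automaton.
\end{Lemma}

\begin{proof}
  For $u\in\{a,0,1\}^*$, let $g(u)$ be obtained as follows. Every $a$
  is replaced by $aa$. If $0$ occurs in $u$, then its first occurrence
  is replaced by $1$ and all earlier occurrences of $1$ are replaced
  by~$0$. Otherwise, all occurrences of $1$ are replaced by $0$ and
  the word $0a$ is appended. The function $g$ is computed by a finite
  transducer reading from left to right, and $g(u_t)=u_{t+1}$.

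  A word $v_1\#\cdots\#v_n$, with the $v_t$ in $\{a,0,1\}^*$, lies
  outside $W$ if and only if $v_1\ne a$ or $v_{t+1}\ne g(v_t)$ for
  some $t<n$. The first condition is regular. For the second, the
  automaton guesses $t$ and simulates the transducer on~$v_t$. It
  either counts all the output letters and verifies that $v_{t+1}$ has
  a different length, or it counts them up to a guessed position and
  verifies that $v_{t+1}$ has a different letter at that position.
\end{proof}

Let $y^{(n)}$ be the run vector of~$w_n$. We index its coordinates by
the pairs $(t,j)$ with $1\le t\le n$ and $0\le j\le\log_2t$, in
lexicographic order, so that the run $(t,j)$ has length $2^{e(t,j)}$.
The number $r_n$ of these pairs satisfies $\lim r_n/n=\infty$.

\begin{Lemma}
  \label{l:planar}
  For every $H$, there is a constant $E$ such that
  $\delta_H(y^{(n)})\le En$ for all $n\ge1$.
\end{Lemma}

\begin{proof}
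  Choose an integer $h$ with $2^h\ge2H^2$, and say that two distinct
  runs are \emph{close} if their values of $e$ differ by at most~$h$.
  Let $K$ be an $H$-dependent set of runs. Let $y$ be the length of a
  longest run in $K$, and let $y'$ be the largest length of the other
  members of $K$, with $y'=0$ if there are none.
  From~\eqref{eq:dependent} we get $y\le H+H^2y'$. If $y>2^h$, then
  $y>2H$ and so $y\le2H^2y'\le2^hy'$. Hence $K$ contains either a run
  with $e\le h$ or two close runs.

  Now consider a noncrossing family of pairwise disjoint $H$-dependent
  sets. Each member $K$ falls into at least one of the following three
  cases.

  \smallskip

  \textbf{Case 1:} The set $K$ contains a run $(t,j)$ with
  $e(t,j)\le h$. For a fixed $t$, the numbers $e(t,j)$ are distinct
  and non-negative. Thus, there are at most $(h+1)n$ such runs, and at
  most that many such members.

  \smallskip

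  \textbf{Case 2:} The set $K$ contains close runs $(t,j)$ and
  $(t,j')$ with $j<j'$. Then $j\le2^j\le2^{j'}-2^j\le h$. Again, there
  are at most $(h+1)n$ such members.

  \smallskip

  \textbf{Case 3:} The set $K$ contains close runs $(t,j)$ and
  $(t',j')$ with $t<t'$. Choose one such pair of runs in each member
  of this kind. The resulting sets $\{t,t'\}$ form a noncrossing
  family, so there are fewer than $2n$ of them. Suppose that two
  members give the same $t$ and $t'$, with second coordinates
  $j_1,j_1'$ and $j_2,j_2'$, respectively. As the members are
  disjoint, we may assume that $j_1<j_2$. As they are disjoint and do
  not cross, it follows that $j_1'>j_2'$. Hence the integer
  \begin{displaymath}
    e(t,j)-e(t',j')=t-t'-2^j+2^{j'}
  \end{displaymath}
  takes different values for the two members. Since it lies in
  $[-h,h]$, there are at most $2(2h+1)n$ members of this kind.

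  \smallskip

  Adding the three bounds, we see that $E=6h+4$ has the required
  property.
\end{proof}

\begin{Thm}
  \label{t:simple}
  The language $W$ is infinite, its complement is a one-counter
  language, and no infinite subset of\/ $W$ is a finite intersection
  of context-free languages.
\end{Thm}

\begin{proof}
  The assertion on the complement is Lemma~\ref{l:complement}. By
  Lemma~\ref{l:planar}, we have $\lim\delta_H(y^{(n)})/r_n=0$ for
  every~$H$. Hence Corollary~\ref{c:criterion} applies with $\gamma=0$
  for every~$k$.
\end{proof}

\section{Intersections with advice}
\label{sec:advice}

Following \cite{TadakiYamakamiLin}, we say that a language
$L\subseteq A^*$ belongs to $\CFL(k)/n$ if there are a finite alphabet
$\Gamma$, \emph{advice} words $\alpha_n\in\Gamma^n$ $(n\ge0)$, and a
language $L'\in\CFL(k)$ over $A\times\Gamma$ such that a word $w$ of
length $n$ belongs to $L$ if and only if the word with tracks $w$ and
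$\alpha_n$ belongs to~$L'$. The language $R_k$ has at most one word of
each length, and so advice makes it trivial. We show in this section
that this can be remedied by storing information in the separators.

The information is chosen by means of inner products, which Yamakami
\cite{Yamakami:generators} used against a single pushdown automaton
with advice. For $j\ge1$ and $w=w_1\cdots w_n\in\{0,1\}^n$, where
$\{0,1\}$ is viewed as the two-element field, let
\begin{displaymath}
  q_j(w)=\sum_{1\le i\le n/(j+1)}w_iw_{n+1-ji}.
\end{displaymath}
No position occurs twice in this sum. The language
$Q_j=\{w:q_j(w)=0\}$ is context-free. Indeed, it is generated from
$X_0$ by the linear rules $X_e\to c\,X_{e+cd}\,d\,v$, for
$c,d,e\in\{0,1\}$ and $v\in\{0,1\}^{j-1}$, together with $X_0\to v$
for $|v|\le j$. Fix $k\ge1$ and put
\begin{displaymath}
  Z_k=Q_1\cap\cdots\cap Q_{k+1}.
\end{displaymath}
On $\{0,1\}^n$, the characteristic function of $Z_k$ is the polynomial
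$\prod_{j=1}^{k+1}(1+q_j)$. It has degree at most $2k+2$ and does not
vanish at the origin. A nonzero polynomial function of degree at most
$d$ on $\{0,1\}^n$ takes the value $1$ at no fewer than $2^{n-d}$
points \cite[Chapter~13]{MacWilliamsSloane}. Hence
\begin{equation}
  \label{eq:density}
  |Z_k\cap\{0,1\}^n|\ge2^{n-2k-2}.
\end{equation}

For nonempty intervals $I$ and $J$, we write $I<J$ if
$\max I<\min J$. We say that an interval \emph{separates} $I$ from $J$
if it contains one of them and is disjoint from the other.

\begin{Lemma}
  \label{l:separation}
  Let $I<I'<J<J'$ be nonempty intervals of positions of a word. In
  every derivation tree of that word, there is a span that separates
  $I$ from $J$ or a span that separates $I'$ from~$J'$.
\end{Lemma}

\begin{proof}
  Suppose that no span separates $I$ from~$J$. We claim that some span
  starts in $I$ and ends in~$J$. Consider the lowest node whose span
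  contains~$I$. Its span meets $J$, so the node is not a leaf, and the
  spans of both its children meet~$I$. Hence the span of its right
  child starts in $I$ and meets~$J$. Symmetrically, there is a span
  that ends in $J$ and meets~$I$. Both of these spans contain
  $\max I$, so they are nested, and the smaller one starts in $I$ and
  ends in~$J$. This proves the claim.

  If no span separated $I'$ from $J'$ either, then some span would
  start in $I'$ and end in~$J'$. We would thus have two spans that are
  neither nested nor disjoint, which is impossible.
\end{proof}

The proof of the next result combines Lemma~\ref{l:separation} with
two standard arguments, namely the exchange of subtrees, as in
\cite{Interchange}, and the bound on monochromatic rectangles for the
inner product \cite[Chapter~1]{KushilevitzNisan}.

\begin{Prop}
  \label{p:rectangles}
  Let $G_1,\ldots,G_k$ be grammars over $\{0,1\}$, each with at most
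  $N$ variables, and let $n\ge1$. If all words of length $n$ that are
  generated by every $G_h$ belong to $Z_k$, then the number of these
  words is at most
  \begin{displaymath}
    (k+1)(Nn^2)^k\,2^{n-m},
    \qquad\text{where }
    m=\Bigl\lfloor\frac{n}{(k+2)(3k+1)}\Bigr\rfloor.
  \end{displaymath}
\end{Prop}

\begin{proof}
  We may assume that $m\ge1$. Put $M=3k+1$ and, for $j=1,\ldots,k+1$,
  let
  \begin{displaymath}
    I_j=\{i\in\ZZ:(M-j)m<i\le(M-j+1)m\}.
  \end{displaymath}
  Let $J_j$ be the smallest interval containing the positions $n+1-ji$
  with $i\in I_j$. Every $i\in I_j$ satisfies $i\le Mm\le n/(k+2)$.
  Hence $w_iw_{n+1-ji}$ is one of the terms of $q_j(w)$, and
  $n+1-ji>Mm$. Moreover, for $j\le k$, $i\in I_j$, and
  $i'\in I_{j+1}$, the inequality $M\ge3j+1$ gives
  \begin{displaymath}
    (j+1)i'>(j+1)(M-j-1)m\ge j(M-j+1)m\ge ji.
  \end{displaymath}
  We conclude that
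  \begin{displaymath}
    I_{k+1}<\cdots<I_1<J_{k+1}<\cdots<J_1.
  \end{displaymath}
  By Lemma~\ref{l:separation}, in a derivation tree of a word of
  length $n$, there is at most one $j$ for which no span separates
  $I_j$ from~$J_j$. Given $k$ such trees, there is therefore an index
  $j$ for which each of them has a separating span.

  Fix $j$ and, for each $h$, a variable $X_h$ of $G_h$ and an interval
  $Y_h$ of positions that separates $I_j$ from~$J_j$. There are at
  most $(k+1)(Nn^2)^k$ such choices. Let $S$ be the set of words of
  length $n$ which, for every $h$, have a derivation tree in $G_h$
  with a node of label $X_h$ and span~$Y_h$. By the above, these sets
  cover the words to be counted, so it suffices to show that
  $|S|\le2^{n-m}$.

  For each $h$, the requirement on a word is the conjunction of a
  condition on the letters inside $Y_h$ and a condition on the letters
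  outside~$Y_h$. Fix all letters other than those in the vectors
  $u=(w_i)_{i\in I_j}$ and $v=(w_{n+1-ji})_{i\in I_j}$. The pairs
  $(u,v)$ that give a word of $S$ then form a product $U\times V$.
  Since $S\subseteq Q_j$, the inner product $u\cdot v$ is constant on
  $U\times V$. If $(u_0,v_0)$ is any such pair, then the sets $U-u_0$
  and $V-v_0$ span orthogonal subspaces of $\{0,1\}^m$. The sum of
  their dimensions is at most $m$, whence $|U|\,|V|\le2^m$. Summing
  over the $2^{n-2m}$ choices of the other letters completes the
  proof.
\end{proof}

Given a grammar over $A\times\Gamma$ and an advice word of length $n$,
the words of length $n$ that are accepted with that advice are
generated by a grammar with $O(n^2)$ variables. It suffices to take as
new variables the pairs formed by an old variable and its span. In
view of~\eqref{eq:density}, we obtain the following result.

\begin{Cor}
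  \label{c:dense}
  The language $Z_k\in\CFL(k+1)$ contains a proportion at least
  $4^{-k-1}$ of the binary words of each length~$n$. For every subset
  of $Z_k$ in $\CFL(k)/n$, this proportion is $2^{-\Omega(n)}$. In
  particular, $\CFL(k+1)$ is not contained in $\CFL(k)/n$.\qed
\end{Cor}

It remains to combine the languages $Z_k$ and~$R_k$. The case $k=1$ of
the following theorem is due to Suzuki \cite{Suzuki}.

\begin{Thm}
  \label{t:advice}
  For every $k\ge1$, there is a $\CFL(k)$-immune language which
  belongs to $\CFL(k+1)$ but not to $\CFL(k)/n$.
\end{Thm}

\begin{proof}
  Let $\theta$ and $(x_n)_n$ be as in Section~\ref{sec:recurrences},
  and choose a positive integer $d$ such that
  \begin{equation}
    \label{eq:choice}
    2^{d/((k+2)(3k+1))}>\theta^{2k}.
  \end{equation}
  Take as separators the $2^d$ binary words of length $d$, each viewed
  as a single letter. For a word $s$ of separators, let $\varphi(s)$
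  be the binary word obtained by concatenating them. Consider the
  language
  \begin{displaymath}
    T=\bigl\{s[(x_1,\ldots,x_r)]:
    r\ge1,\ |s|=r-1,\ \varphi(s)\in Z_k\bigr\}.
  \end{displaymath}
  It is infinite because $0^*\subseteq Z_k$. By
  Lemma~\ref{l:few-relations} and Corollary~\ref{c:criterion}, it is
  $\CFL(k)$-immune.

  For $h=1,\ldots,k+1$, let $T_h$ consist of the words $s[y]$ such
  that $\varphi(s)\in Q_h$ and $y$ satisfies~\eqref{eq:windows}. Then
  $T=T_1\cap\cdots\cap T_{k+1}$. A pushdown automaton for $T_h$ runs a
  pushdown automaton for $\varphi^{-1}(Q_h)$ on the separators. At the
  start of each window, it suspends that simulation, pushes a marker,
  and uses the stack above the marker as the counter in the proof of
  Theorem~\ref{t:main}. The at most $k$ separators inside the window
  are kept in the finite control. When the window ends, or at the
  guessed end of the input, the automaton removes the counter and the
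  marker and feeds these separators to the simulation. Hence
  $T\in\CFL(k+1)$.

  Suppose that $T\in\CFL(k)/n$, and fix $k$ grammars and advice words
  that witness this. Let $r\ge2$. The words $s[(x_1,\ldots,x_r)]$ all
  have the same length $\ell=O(\theta^r)$, and their separators occupy
  the same positions. Using pairs of variables and spans as above, we
  obtain from each of the $k$ grammars a grammar with $O(\ell^2)$
  variables which generates those words of this form that the original
  grammar accepts with the advice. Erase the letter $a$ in the rules,
  apply $\varphi$ to the separators, and return to Chomsky normal
  form. The number of variables remains $O(\ell^2)$. Since the mapping
  $s[(x_1,\ldots,x_r)]\mapsto\varphi(s)$ is injective, the words
  generated by all $k$ resulting grammars are precisely the words of
  $Z_k$ of length $d(r-1)$. By~\eqref{eq:density} and
  Proposition~\ref{p:rectangles}, there is a constant $E$, independent
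  of $r$, such that
  \begin{displaymath}
    4^{-k-1}\le E\,r^{2k}\,\theta^{2kr}\,2^{-dr/((k+2)(3k+1))}.
  \end{displaymath}
  By~\eqref{eq:choice}, the right side tends to zero as $r$ tends to
  infinity. This contradiction shows that $T\notin\CFL(k)/n$.
\end{proof}

\end{document}
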